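\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Sharp estimates for Dixmier traces]{Sharp estimates for Dixmier traces of Hankel operators in Lorentz ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the optimal constants in the Besov estimates of Engli\v{s}-Zhang and Goffeng-Usachev for Dixmier traces of $p$-th powers of Hankel operators. For every slowly varying Lorentz weight and every Dixmier trace, they coincide with the optimal constants in Peller's Schatten class theorem. For $2\leq p\leq 8$ we prove that one of them is $\Gamma(p/2)^2/\Gamma(p-1)$. It is the upper constant on $[2,4]$ and $[6,8]$, and the lower constant on $[4,6]$. The underlying sharp inequality for Schatten norms connects the three identities of Janson-Upmeier-Wallst\'en. We also find non-measurable Hankel operators for all such weights.
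\end{abstract}

\maketitle

\section{Introduction}

The singular traces introduced by Dixmier \cite{Dix} serve as integrals in noncommutative geometry \cite{Connes}. Applied to powers of Hankel operators, they measure the size of rough objects such as Julia sets \cite{CMSZ} and H\"older functions \cite{GG}. The singular values of a Hankel operator can rarely be computed, so one looks for estimates of these traces in terms of the symbol.

Engli\v{s}-Zhang \cite{EZ} compared the Dixmier trace of $|H_{\bar f}|$ with a limit of Besov norms of $f$. Goffeng-Usachev \cite{GU} extended the comparison to $|H_{\bar f}|^p$ and to Lorentz ideals $\M_\psi$. Their method is the extrapolation theory of Gayral-Sukochev \cite{GS}, which requires two additional conditions on $\psi$ and an exponentiation invariant extended limit. The constants in these comparisons are unspecified, except for $p=2,4,6$. There \cite[Section 4]{GU} gives exact formulas, based on the Schatten norm identities of Janson-Upmeier-Wallst\'en \cite{JUW}. The purpose of this paper is to find the best constants.

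Let $m$ be the normalized Lebesgue measure on $S^1$. For $f\in H^2(S^1)$ we put
$$Df(z,w):=f(z)-f(w),\qquad \mathrm{d}\nu(z,w):=\frac{\mathrm{d}m(z)\dd m(w)}{|z-w|^2},\qquad c_p:=\frac{\Gamma(p/2)^2}{\Gamma(p-1)}.$$
For $p>1$, Peller's theorem \cite{Peller} provides best constants $0<a_p\leq b_p<\infty$ with
\begin{equation}\label{peller}
a_p\int|Df|^p\dd\nu\leq \Tr|H_{\bar f}|^p\leq b_p\int|Df|^p\dd\nu .
\end{equation}
The symbol $f(z)=z$ shows that $a_p\leq c_p\leq b_p$. By \cite[Theorem 1]{JUW}, $a_p=b_p$ exactly when $p=2,4,6$, and the common values are $c_2=1$, $c_4=\frac12$, $c_6=\frac16$. For other $p$, the behaviour of the constants in Peller's theorem has been studied (see \cite{dlS}), but we know of no earlier determination of $a_p$ or $b_p$.

Throughout, $\psi:[0,\infty)\to[0,\infty)$ is increasing and concave, and satisfies only Dixmier's original conditions
\begin{equation}\label{slow}
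\psi(0)=0,\qquad \lim_{t\to\infty}\psi(t)=\infty,\qquad \lim_{t\to\infty}\frac{\psi(2t)}{\psi(t)}=1.
\end{equation}
We write $\mu_{Df}$ for the decreasing rearrangement of $|Df|$ with respect to $\nu$, and
$$\sigma_{Df}(t):=\int_0^t\mu_{Df}(s)^p\dd s,\qquad \tr_{\omega,\psi}(|Df|^p):=\lim_{t\to\omega}\frac{\sigma_{Df}(t)}{\psi(t)}.$$
In the setting of \cite{GU}, the last quantity is a constant times the extrapolated Besov norm used there (see Remark \ref{residue}). Our results are collected in the following theorem.

\begin{thm}\label{main}
Let $p>1$, let $\psi$ satisfy \eqref{slow}, and let $f\in\bigcap_{q>p}B^{1/q}_{q,q}(S^1)$ be holomorphic.
\begin{enumerate}
\item[I)] $H_{\bar f}\in\M_\psi^{(p)}$ if and only if $\sigma_{Df}(t)=O(\psi(t))$ as $t\to\infty$.
\item[II)] In that case, every Dixmier trace on $\M_\psi$ satisfies
$$a_p\,\tr_{\omega,\psi}(|Df|^p)\leq\Tr_{\omega,\psi}(|H_{\bar f}|^p)\leq b_p\,\tr_{\omega,\psi}(|Df|^p).$$
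Both constants are optimal for each individual $\psi$ and $\omega$. In particular, the two traces are proportional if and only if $p=2,4,6$.
\item[III)] With the same constants, which are again optimal,
$$a_p\limsup_{t\to\infty}\frac{\sigma_{Df}(t)}{\psi(t)}\leq \mathrm{d}_{\M_\psi}(|H_{\bar f}|^p,\M_{\psi,0})\leq b_p\limsup_{t\to\infty}\frac{\sigma_{Df}(t)}{\psi(t)}.$$
\item[IV)] The constants satisfy
$$\begin{array}{ll}
b_p\leq 2/p&\text{for }1<p\leq2,\\[2pt]
2/p\leq a_p\leq b_p=c_p&\text{for }2\leq p\leq4,\\[2pt]
c_p=a_p\leq b_p\leq2/p&\text{for }4\leq p\leq6,\\[2pt]
b_p=c_p&\text{for }6\leq p\leq8.
\end{array}$$
\end{enumerate}
Moreover, for every $p\geq1$ and every $\psi$ satisfying \eqref{slow} there is a holomorphic $f$ such that $|H_{\bar f}|^p\in\M_\psi$ is non-measurable.
\end{thm}

For instance, $\frac23\tr_{\omega,\psi}(|Df|^3)\leq\Tr_{\omega,\psi}(|H_{\bar f}|^3)\leq\frac\pi4\tr_{\omega,\psi}(|Df|^3)$, and $\frac\pi4$ cannot be lowered. The estimates in I)--III) have versions for the other usual Besov norms and all $p>0$, including the case $p=1$ of \cite{EZ}; see Theorem \ref{general}. Non-measurable examples were constructed in \cite{EZ} for $p=1$ and logarithmic $\psi$. Those of \cite{GU} require in addition that $\lim_{t\to\infty}\psi(t^\alpha)/\psi(t)\neq1$.

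The main part of the theorem is IV). It does not settle everything. We expect that $a_p=c_p$ for $1<p<2$ and $b_p=c_p$ for $p>8$, but we have not proved this. Apart from $p=2,4,6$, we also do not know the exact value of the second constant.

Section \ref{prelsec} fixes the notation for Lorentz ideals and their traces. In Section \ref{hankelsec} we pass from Schatten norms to Dixmier traces without changing the constants, using the Adamyan-Arov-Krein theorem in place of extrapolation. Part IV) is proved in Section \ref{sharpsec}, which can be read independently of the rest. Optimality and non-measurability are treated in Section \ref{optsec}.

\section{Lorentz spaces and Dixmier traces}\label{prelsec}

\subsection{Operator ideals}
We refer to \cite{LSZ} for background. Let $T$ be a compact operator, or a measurable function on a $\sigma$-finite measure space. We write $\mu_T$ for its singular value function, respectively its decreasing rearrangement, and $\|T\|_q:=\|\mu_T\|_{L^q(0,\infty)}$. With the exponent $p$ understood, we set
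$$\sigma_T(t):=\int_0^t\mu_T(s)^p\dd s.$$
For $p\geq1$, the map $T\mapsto\sigma_T(t)^{1/p}$ is a norm dominated by $\|T\|_p$.

The ideal $\M_\psi^{(p)}$ consists of the compact operators with $\sup_{t>0}\sigma_T(t)/\psi(t)<\infty$. For $p=1$ this supremum is the norm of $\M_\psi:=\M_\psi^{(1)}$, and $\M_{\psi,0}$ is the closure of the finite rank operators. We use the well known formula
\begin{equation}\label{dist}
\mathrm{d}_{\M_\psi}(|T|^p,\M_{\psi,0})=\limsup_{t\to\infty}\sigma_T(t)/\psi(t).
\end{equation}
Here $\geq$ is the triangle inequality, and $\leq$ follows by deleting the first $n$ eigenvalues of $|T|^p$ and letting $n\to\infty$.

By \eqref{slow}, for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{potter}
\psi(2^kt)\leq C_\eta2^{\eta|k|}\psi(t),\qquad k\in\Z,\ t\geq1.
\end{equation}
In particular, $T\in\M_\psi^{(p)}$ implies $\|T\|_q<\infty$ for all $q>p$.

\subsection{Dixmier traces}
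An extended limit is a state $\omega$ on $L^\infty(0,\infty)$ that vanishes on functions tending to $0$ at infinity. We call
$$\Tr_{\omega,\psi}(T):=\lim_{t\to\omega}\frac1{\psi(t)}\int_0^t\mu_T(s)\dd s,\qquad 0\leq T\in\M_\psi,$$
a Dixmier trace whenever it is additive. This covers all dilation invariant $\omega$ \cite{Dix}, and the exponentiation invariant $\omega$ in the setting of \cite{GS,GU}. For a function $F$ we put $\tr_{\omega,\psi}(|F|^p):=\lim_{t\to\omega}\sigma_F(t)/\psi(t)$. We need only one property of Dixmier traces.

\begin{lem}\label{dilation}
If $\Tr_{\omega,\psi}$ is a Dixmier trace, $T\in\M_\psi^{(p)}$ and $k\in\Z$, then
$$\lim_{t\to\omega}\frac{\sigma_T(2^kt)-\sigma_T(2^{k-1}t)}{\psi(t)}=0.$$
\end{lem}

\begin{proof}
We may assume that $p=1$ and $T\geq0$. Since $\sigma_{T\oplus T}(t)=2\sigma_T(t/2)$, additivity gives the claim for $k=0$. For general $k$, apply this case to the positive operator $T_k\in\M_\psi$ with eigenvalues $\sigma_T(2^k(j+1))-\sigma_T(2^kj)$, $j\geq0$. It satisfies $\sigma_{T_k}(t)=\sigma_T(2^kt)+O(1)$.
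\end{proof}

\begin{rem}\label{residue}
The hypotheses of \cite{GU} are that $\lim_{t\to\infty}\psi(t^\alpha)/\psi(t)=\alpha^{k_\psi}$ exists for all $\alpha>1$, that $\|\psi'\|_q\leq C\psi(\mathrm{e}^{1/(q-1)})$ for all $q>1$, and that $\omega$ is exponentiation invariant. They imply \eqref{slow}. Under these hypotheses \cite[Theorem 3.3]{GS} gives
$$\tr_{\omega,\psi}(|F|^p)=\frac1{\Gamma(1+k_\psi)}\lim_{t\to\omega}\frac1{\psi(t)}\int|F|^{p(1+1/\log t)}$$
for $F\in\bigcap_{q>p}L^q$ with $\sigma_F=O(\psi)$ at infinity. (The cited theorem concerns bounded $F$, but the set $\{|F|>1\}$ contributes to neither side.) Using the exponent $p+1/\log t$, as in \cite{GU}, multiplies the limit by $p^{k_\psi}$. Thus Theorem \ref{main} II) makes the constants in \cite[Theorem 1.1 II)]{GU} precise.
\end{rem}

\section{Hankel operators and Peller's constants}\label{hankelsec}

Let $P$ be the Szeg\"o projection on $L^2(S^1)$, and let $H_{\bar f}:=(1-P)\bar fP$. Constants do not contribute to $H_{\bar f}$, so we normalize $f\in H^2(S^1)$ by $f(0)=0$.

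\begin{dfn}
A \emph{Besov realization} above $q_0\geq0$ is a linear map $J$ from such functions $f$ to measurable functions on a $\sigma$-finite measure space, with the following property. For every $q>q_0$ there are constants $0<a_q(J)\leq b_q(J)<\infty$, which we take to be best possible, such that
\begin{equation}\label{realization}
a_q(J)\|Jf\|_q^q\leq\|H_{\bar f}\|_q^q\leq b_q(J)\|Jf\|_q^q\quad\text{for all }f.
\end{equation}
Infinite values are allowed in \eqref{realization}.
\end{dfn}

The theorem of Peller, extended to $q<1$ by Peller and Semmes, says that $\|H_{\bar f}\|_q$ is equivalent to the norm of $f$ in $B^{1/q}_{q,q}(S^1)$; see \cite[Chapter 6 and Appendix 2.6]{Peller}. Hence $D$ is a Besov realization above $1$. So is $Jf=(1-|z|^2)^lf^{(l)}$ above $1/l$, on the disc with the measure $(1-|z|^2)^{-2}\dd x\dd y$. Here we add $l-1$ atoms carrying the Taylor coefficients that $f^{(l)}$ misses. They change $\sigma_{Jf}$ only by a bounded function.

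The next lemma is a version of \eqref{realization} for partial sums.

\begin{lem}\label{truncation}
Let $J$ be a Besov realization above $q_0$, and let $p>q_0$. There is $\delta>0$ with the following property. For compact $H=H_{\bar f}$, put
$$d_k(t):=\sigma_H(2^kt)-\sigma_H(2^{k-1}t),\qquad R(t):=\sum_{k\in\Z}2^{-\delta|k|}d_k(t).$$
Then for every $\varepsilon>0$ there is $C_\varepsilon$, independent of $f$, such that for $t\geq1$
\begin{align}
\sigma_H(t)&\leq(1+\varepsilon)b_p(J)\sigma_{Jf}(t)+C_\varepsilon R(t),\label{upper}\\
a_p(J)\sigma_{Jf}(t)&\leq(1+\varepsilon)\sigma_H(t)+C_\varepsilon R(t).\label{lower}
\end{align}
\end{lem}

\begin{proof}
Fix $p_0\in(q_0,p)$, and put $\theta:=p_0/p$ and $\delta:=\min(1-\theta,1/2)$. Write $\mu=\mu_H$ and $n=\lfloor t\rfloor$. The Adamyan-Arov-Krein theorem \cite{AAK}, \cite[Chapter 4]{Peller} gives a splitting $f=f_0+f_1$ such that $H_i:=H_{\bar f_i}$ satisfy
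$$\operatorname{rank}H_0\leq n,\qquad\|H_1\|=\mu(t).$$
Consequently $|\mu_{H_0}-\mu|\leq\mu(t)$, $\mu_{H_1}\leq\mu(t)$ and $\mu_{H_1}(s+n)\leq\mu(s)$. We combine these bounds with $2^{k-1}t\,\mu(2^kt)^p\leq d_k(t)$. First, $t\mu(t)^p\leq2R(t)$. Second,
$$t^{1/2}\|H_1\|_{2p}^p\leq t^{1/2}\Big(2t\mu(t)^{2p}+\sum_{k\geq0}2^kt\,\mu(2^kt)^{2p}\Big)^{1/2}\leq C\sum_{k\geq0}2^{-k/2}d_k(t)\leq CR(t).$$
Third, $\mu_{H_0}\leq2\mu\chi_{[0,t]}$, so H\"older's inequality gives
$$\|H_0\|_{p_0}^{p_0}\leq C\sum_{k<0}(2^kt)^{1-\theta}d_k(t)^\theta\leq Ct^{1-\theta}R(t)^\theta.$$
Applying \eqref{realization} with the exponents $2p$ and $p_0$, we obtain
\begin{gather*}
\sigma_{Jf_1}(t)\leq t^{1/2}\|Jf_1\|_{2p}^p\leq CR(t),\\
0\leq\|Jf_0\|_p^p-\sigma_{Jf_0}(t)\leq t^{1-p/p_0}\|Jf_0\|_{p_0}^p\leq CR(t).
\end{gather*}
Now use $(x+y)^p\leq(1+\varepsilon)x^p+C_\varepsilon y^p$. It shows that each of the two numbers $\sigma_H(t)$ and $\|H_0\|_p^p$ is at most $1+\varepsilon$ times the other plus $C_\varepsilon R(t)$. The same holds for $\sigma_{Jf}(t)$ and $\|Jf_0\|_p^p$. The lemma follows from \eqref{realization} for $f_0$ with exponent $p$, after renaming $\varepsilon$.
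\end{proof}

\begin{thm}\label{general}
Let $J$ be a Besov realization above $q_0$, let $p>q_0$, and let $\psi$ satisfy \eqref{slow}. Then I) and the inequalities in II) and III) of Theorem \ref{main} hold with $D$, $a_p$, $b_p$ replaced by $J$, $a_p(J)$, $b_p(J)$.
\end{thm}

Membership criteria such as I) are traditionally obtained by real interpolation; see \cite[Chapter 6]{Peller} and \cite[Section 5]{EZ}. The point here is that the constants are preserved in II) and III).

\begin{proof}
Suppose that $H=H_{\bar f}\in\M_\psi^{(p)}$. By \eqref{potter},
\begin{equation}\label{dominated}
0\leq d_k(t)\leq\sigma_H(2^kt)\leq C2^{\delta|k|/2}\psi(t),\qquad t\geq1.
\end{equation}
Thus $R=O(\psi)$, and \eqref{lower} gives $\sigma_{Jf}=O(\psi)$. Moreover, the series for $R/\psi$ converges uniformly on $[1,\infty)$, so $\lim_{t\to\omega}R(t)/\psi(t)=0$ by Lemma \ref{dilation}. Divide \eqref{upper} and \eqref{lower} by $\psi(t)$, apply $\omega$, and let $\varepsilon\to0$. This proves II).

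For III), telescoping and \eqref{dominated} give $\sum_{j=1}^NR(2^jt)\leq C\psi(2^Nt)$, with $C$ independent of $N$. We average \eqref{upper} over the points $2t,\dots,2^Nt$ and use monotonicity:
$$\sigma_H(t)\leq(1+\varepsilon)b_p(J)\sigma_{Jf}(2^Nt)+CC_\varepsilon N^{-1}\psi(2^Nt).$$
Divide by $\psi(t)$ and let $t\to\infty$, then $N\to\infty$, then $\varepsilon\to0$. By \eqref{slow} and \eqref{dist}, this is the upper bound in III). The lower bound follows from \eqref{lower} in the same way.

It remains to prove the converse implication in I). Suppose that $\sigma_{Jf}=O(\psi)$. Since $\|H\|_q<\infty$ for all $q>p$, the function $\sigma_H$ grows more slowly than any power. Therefore
$$\hat\sigma(t):=\sum_{j\in\Z}2^{-\eta|j|}\sigma_H(2^jt)$$
is finite for every $\eta\in(0,\delta/2]$. With constants independent of $\eta$, summation by parts gives
$$\sum_j2^{-\eta|j|}R(2^jt)\leq C\sum_l2^{-\eta|l|}d_l(t)\leq C(1-2^{-\eta})\hat\sigma(t).$$
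By \eqref{upper}, $\sigma_H\leq C(1+\psi+R)$ on all of $(0,\infty)$. Summing this inequality and using \eqref{potter}, we get $\hat\sigma(t)\leq C'_\eta\psi(t)+C(1-2^{-\eta})\hat\sigma(t)$ for $t\geq1$. For small $\eta$ the last term can be absorbed, so $\sigma_H\leq\hat\sigma=O(\psi)$.
\end{proof}

\section{The sharp constant for $2\leq p\leq8$}\label{sharpsec}

We now prove Theorem \ref{main} IV). Polynomials are dense in the holomorphic part of $B^{1/p}_{p,p}(S^1)$, so it suffices to consider $f=\sum_{j\geq1}f_jz^j$ with finitely many terms. Put
$$G:=(f_{j+k+1})_{j,k\geq0},\qquad A:=GG^*=H_{\bar f}^*H_{\bar f},\qquad y:=|Df|^2.$$
Only finitely many entries of $G$ and $A$ are nonzero. We write $V$ for the shift on $H^2(S^1)=\ell^2(\N)$.

The idea is to build from $A$ an approximate Wiener-Hopf factorization $|\Lambda|^2$ of $1+\kappa y$, which is exact for $f(z)=z$. We then follow the relative entropy of these two functions as $\kappa$ varies.

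\subsection{Holomorphic kernels}
Let $\mathcal A$ be the real algebra of kernels
$$K(z,w)=\sum_{j,k\geq0}K_{jk}z^j\bar w^k$$
that are holomorphic in $(z,\bar w)$ near the closed bidisc and have a Hermitian coefficient matrix. We identify a kernel with its matrix, and write $K\succeq0$ if the matrix is positive semidefinite. Pointwise products of such positive kernels are positive. For $B\in\mathcal A$, set
$$n_B(z,w):=(1-z\bar w)B(z,w).$$
The matrix of $n_B$ is $B-VBV^*$. Functions of $A$, such as $g$ and $g^2$ below, are always taken in the operator sense.

The entries of $n_A$ with $j,k\geq1$ are $-f_j\bar f_k$, and $A_{j0}$ is the $j$-th Fourier coefficient of $|f|^2$. Hence $n_A=\gamma(z)+\overline{\gamma(w)}-f(z)\overline{f(w)}$, where $\gamma$ is a polynomial with $2\re\gamma=|f|^2$ on $S^1$. It follows that
\begin{equation}\label{yA}
y=2\re n_A\quad\text{on }S^1\times S^1.
\end{equation}

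\begin{lem}\label{pairing}
Let $B,K\in\mathcal A$, and let $Q$ be the matrix of $K/(1-z\bar w)$. Then $\re n_B=O(|z-w|^2)$ on $S^1\times S^1$, and
$$\int2\re(n_B)\,K\dd\nu=\Tr(BQ).$$
In particular, $\int2\re n_B\dd\nu=\Tr B=\int B(z,z)\dd m(z)$.
\end{lem}

\begin{proof}
With $\zeta=z\bar w$ we have
$$\frac{2\re n_B}{|z-w|^2}=\frac{\overline{B(z,w)}-\zeta B(z,w)}{1-\zeta}.$$
This is bounded, since the numerator is smooth and vanishes for $z=w$. By dominated convergence we may replace the denominator by $1-\rho\zeta$ and let $\rho\nearrow1$. The term $\zeta BK/(1-\rho\zeta)$ is holomorphic in $z$ and vanishes at $z=0$, so its integral is zero. By Parseval's identity, the integral of the other term tends to $\sum\overline{B_{jk}}Q_{jk}=\Tr(BQ)$.
\end{proof}

The next lemma rests on the symmetry of Hankel matrices, a standard tool in the study of their Schmidt vectors \cite{AAK}.

\begin{lem}\label{key}
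Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\phi(0)=0$ and $\phi(x)/x$ nonincreasing. Put $g:=\phi(A)$ and $\Xi:=2\re n_{g^2}-|n_g|^2$. Then
$$\int\Xi\dd\nu=0,\qquad\text{and}\qquad\int\Xi\,\re K\dd\nu\leq0\quad\text{for all }K\in\mathcal A\text{ with }K\succeq0.$$
\end{lem}

\begin{proof}
By truncating and diagonalizing $K$, we may assume that $K=\varphi(z)\overline{\varphi(w)}$ for a polynomial $\varphi$. Let $T$ be multiplication by $\varphi$ on $H^2(S^1)$. Lemma \ref{pairing} and Parseval's identity give
\begin{equation}\label{XiT}
\int\Xi\,K\dd\nu=\Tr(g^2TT^*)-\Tr(gTgT^*).
\end{equation}
The choice $\varphi=1$ proves the first claim.

Since $G$ is symmetric, Takagi's factorization gives an orthonormal basis $(e_i)$ with $G\bar e_i=s_ie_i$ and $s_i\geq0$, the bar denoting conjugation of coordinates. Then $Ae_i=x_ie_i$ with $x_i=s_i^2$. Write $T_{ij}=\langle Te_j,e_i\rangle$ and $g_i=\phi(x_i)$. The matrix $T^*G$ is again Hankel, hence symmetric. So $\langle T^*G\bar e_j,e_i\rangle=s_j\overline{T_{ji}}$ is symmetric in $i$ and $j$, and therefore
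$$m_{ij}:=x_i|T_{ij}|^2=m_{ji}.$$
In particular, $T_{ij}=0$ if $x_i>0=x_j$. The right-hand side of \eqref{XiT} thus equals
$$\sum_{i,j}|T_{ij}|^2g_i(g_i-g_j)=\frac12\sum_{x_i,x_j>0}m_{ij}\Big(\frac{g_i}{x_i}-\frac{g_j}{x_j}\Big)(g_i-g_j)\leq0.\qedhere$$
\end{proof}

\subsection{An approximate factorization}
For $\kappa\geq0$ we define
$$r(x):=\frac{\sqrt{1+4x}-1}2,\qquad g:=r(\kappa A),\qquad\Lambda:=1+n_g.$$
Lemma \ref{key} applies to $g$. Since $g+g^2=\kappa A$, equation \eqref{yA} gives
\begin{equation}\label{defect}
1+\kappa y-|\Lambda|^2=\Xi\quad\text{on }S^1\times S^1.
\end{equation}

\begin{lem}\label{positive}
On the closed bidisc, $\re\Lambda\geq1$. The kernel $K:=1-2\kappa\,\partial_\kappa\Lambda/\Lambda$ belongs to $\mathcal A$, and $K\succeq0$.
\end{lem}

\begin{proof}
Let $M:=1+2g=(1+4\kappa A)^{1/2}$. Since $A-V^*AV=(f_{j+1}\bar f_{k+1})_{j,k\geq0}$ is positive, we have $(V^*MV)^2\leq V^*M^2V\leq M^2$. The square root is operator monotone, so
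\begin{equation}\label{VMV}
V^*MV\leq M.
\end{equation}
Thus $g-V^*gV\geq0$, and this matrix is the block $j,k\geq1$ of $-n_g$. Hence $-n_g=K_0-\gamma_0(z)-\overline{\gamma_0(w)}$ with $K_0\succeq0$ and a polynomial $\gamma_0$. It follows that the pointwise exponential satisfies $\mathrm{e}^{-\tau n_g}\succeq0$ for $\tau>0$. This kernel equals $1$ for $z=w\in S^1$. By the Cauchy-Schwarz inequality and the maximum principle, its modulus is at most $1$ on the closed bidisc. Therefore $\re n_g\geq0$, and
$$1/\Lambda=\int_0^\infty\mathrm{e}^{-\tau}\mathrm{e}^{-\tau n_g}\dd\tau\succeq0.$$

Next, $\kappa\partial_\kappa g=\frac14(M-M^{-1})$. So $K=(1-n_h)/\Lambda$ with $h=\frac12(1-M^{-1})$. The matrix of $1-n_h$ is
$$\tfrac12(1-VV^*)+\tfrac12(M^{-1}-VM^{-1}V^*).$$
Inequality \eqref{VMV} says that $M^{1/2}VM^{-1/2}$ is a contraction. So is its adjoint, which means that $VM^{-1}V^*\leq M^{-1}$. Hence $1-n_h\succeq0$, and $K\succeq0$.
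\end{proof}

By Lemma \ref{positive} we can write $\log\Lambda=n_\ell$, where $\ell\in\mathcal A$ is the pointwise product of $g$ and $\log(1+n_g)/n_g$. For $z\in S^1$ we have $\ell(z,z)=g(z,z)$. Lemma \ref{pairing} then gives
\begin{equation}\label{logLambda}
\int\log|\Lambda|^2\dd\nu=\Tr\, r(\kappa A).
\end{equation}
For $f(z)=z$ we have $n_g=r(\kappa)(1-z\bar w)$ and $\Xi=0$. In this case \eqref{logLambda} reads
\begin{equation}\label{rformula}
r(\kappa)=\int\frac{\log(1+\kappa|1-z|^2)}{|1-z|^2}\dd m(z).
\end{equation}

\begin{prop}\label{entropy}
Let $\Delta(\kappa):=\int\log(1+\kappa y)\dd\nu-\Tr\,r(\kappa A)$. Then
$$I(\kappa):=\int_0^\kappa\Delta(\tau)\frac{\mathrm{d}\tau}{\tau^2}\leq0\qquad\text{for all }\kappa>0.$$
\end{prop}

\begin{proof}
Put $u:=1+\kappa y$ and $v:=|\Lambda|^2$. Both are at least $1$ and smooth in $(\kappa,z,w)$. The functions $u-1$, $v-1$ and their $\kappa$-derivatives are $O(|z-w|^2)$, locally uniformly in $\kappa\geq0$. This justifies differentiation under the integral sign below. By \eqref{logLambda}, $\Delta=\int\log(u/v)\dd\nu$. Consider
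$$\mathcal E(\kappa):=\int\Big(u\log\frac uv-u+v\Big)\dd\nu.$$
The integrand is nonnegative. By \eqref{defect}, $u-v=\Xi$, so Lemma \ref{key} gives $\mathcal E=\int u\log(u/v)\dd\nu$. Since $\Xi=O(\kappa^2|z-w|^2)$, both $\mathcal E$ and $\Delta$ are $O(\kappa^2)$ as $\kappa\to0$.

We have $\kappa\partial_\kappa u=u-1$ and $\kappa\partial_\kappa\log v=1-\re K$, with $K$ as in Lemma \ref{positive}. Therefore
\begin{align*}
\kappa\mathcal E'(\kappa)&=\int\Big((u-1)\log\frac uv-\Xi\,(1-\re K)\Big)\dd\nu\\
&=\mathcal E(\kappa)-\Delta(\kappa)+\int\Xi\,\re K\dd\nu\ \leq\ \mathcal E(\kappa)-\Delta(\kappa),
\end{align*}
by Lemmas \ref{key} and \ref{positive}. That is, $\Delta/\kappa^2\leq-(\mathcal E/\kappa)'$. Integrating, we find $I(\kappa)\leq-\mathcal E(\kappa)/\kappa\leq0$.
\end{proof}

The bounds by $2/p$ come from an estimate in the opposite direction. It uses the exact factorization in one variable.

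\begin{prop}\label{opposite}
For all $\kappa>0$,
$$\Delta_1(\kappa):=\int\log(1+\kappa y)\dd\nu-\Tr\big(\kappa A(1+\kappa A)^{-1}\big)\geq0.$$
\end{prop}

\begin{proof}
By scaling $f$ we may take $\kappa=1$. Let $B:=A(1+A)^{-1}=G(1+G^*G)^{-1}G^*$, and fix $w\in S^1$. The polynomial $v(z):=(f(z)-f(w))/(z-w)$ has coefficient vector $G(w^j)_{j\geq0}$. Since $G^*=\bar G$, it follows that
$$B(w,w)=\langle(1+GG^*)^{-1}v,v\rangle=\min_{\xi\in\ell^2}\big(\|v-G\bar\xi\|^2+\|\xi\|^2\big).$$
In terms of functions, $G\bar\xi=P\big(\bar z(f-f(w))\overline{\xi(z)}\big)$.

By the Fej\'er-Riesz theorem there is a polynomial $F$ without zeros in the closed disc such that $|F|^2=1+|f-f(w)|^2$ on $S^1$ and $F(w)=1$. Take $\xi:=(1-1/F)/(1-z\bar w)$. Then $v-G\bar\xi=P(v/\bar F)$, and so
$$B(w,w)\leq\int\frac{|F|^2-1+|F-1|^2}{|F|^2\,|z-w|^2}\dd m(z)=\int\frac{2\re(1-1/F)}{|z-w|^2}\dd m(z).$$
The holomorphic function $\log F-(1-1/F)$ vanishes to second order at $w$. Its integral against $|z-w|^{-2}=-zw(z-w)^{-2}$ is therefore zero. Hence
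$$B(w,w)\leq\int\frac{\log|F|^2}{|z-w|^2}\dd m(z).$$
Integrating over $w$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main} IV)}
The identities of \cite{JUW} state that
$$\int y\dd\nu=\Tr A,\qquad\int y^2\dd\nu=2\,\Tr A^2,\qquad\int y^3\dd\nu=6\,\Tr A^3.$$
They settle the cases $p=2,4,6$. Since $r(x)=x-x^2+2x^3+O(x^4)$, they also show that
\begin{equation}\label{orders}
\Delta(\kappa)=O(\kappa^4),\qquad\Delta_1(\kappa)=O(\kappa^3)\qquad\text{as }\kappa\to0.
\end{equation}

Let $\beta:=p/2>1/2$ be a non-integer. Write $[\,\cdot\,]$ for a function of $\kappa$ minus its Taylor polynomial of degree $\lfloor\beta\rfloor$ at $0$. For $x\geq0$ we have the elementary integrals
$$\int_0^\infty\Big[\frac{\kappa x}{1+\kappa x}\Big]\frac{\mathrm{d}\kappa}{\kappa^{\beta+1}}=\frac{\pi x^\beta}{\sin\pi\beta},\qquad\int_0^\infty[\log(1+\kappa x)]\frac{\mathrm{d}\kappa}{\kappa^{\beta+1}}=\frac{\pi x^\beta}{\beta\sin\pi\beta}.$$
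Both integrands have constant sign, so Tonelli's theorem applies. Combining the second integral with \eqref{rformula} and $\int|1-z|^{p-2}\dd m=1/c_p$ gives
$$\int_0^\infty[r(\kappa x)]\frac{\mathrm{d}\kappa}{\kappa^{\beta+1}}=\frac{\pi x^\beta}{c_p\,\beta\sin\pi\beta}.$$

Let $1<\beta<4$. By \eqref{orders}, $[\Delta]=\Delta$. Hence
\begin{align*}
\frac{\pi}{\beta\sin\pi\beta}\Big(\int|Df|^p\dd\nu-\frac1{c_p}\Tr|H_{\bar f}|^p\Big)&=\int_0^\infty\Delta(\kappa)\frac{\mathrm{d}\kappa}{\kappa^{\beta+1}}\\
&=(\beta-1)\int_0^\infty I(\kappa)\frac{\mathrm{d}\kappa}{\kappa^\beta}\leq0,
\end{align*}
by Proposition \ref{entropy}. The integration by parts has no boundary terms, because $I(\kappa)=O(\kappa^3)$ at $0$ and $I(\kappa)=O(\log\kappa)$ at infinity. The sign of $\sin\pi\beta$ now gives $b_p\leq c_p$ for $p\in(2,4)\cup(6,8)$, and $a_p\geq c_p$ for $p\in(4,6)$. The case $p=8$ follows by letting $p\nearrow8$ for each fixed polynomial. The symbol $f(z)=z$ turns these bounds into equalities.

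Let $1/2<\beta<3$. Then $[\Delta_1]=\Delta_1$, and Proposition \ref{opposite} gives
$$\frac{\pi}{\sin\pi\beta}\Big(\frac2p\int|Df|^p\dd\nu-\Tr|H_{\bar f}|^p\Big)=\int_0^\infty\Delta_1(\kappa)\frac{\mathrm{d}\kappa}{\kappa^{\beta+1}}\geq0.$$
So $b_p\leq2/p$ for $p\in(1,2)\cup(4,6)$, and $a_p\geq2/p$ for $p\in(2,4)$. \qed

\section{Optimality and non-measurability}\label{optsec}

Our examples are sums of widely separated M\"obius copies of one polynomial. For a sequence $\alpha=(\alpha_k)_{k\geq0}$ and an operator or function $T$, we write $\alpha\otimes T:=\bigoplus_k\alpha_kT$.

\begin{lem}\label{gluing}
Let $p\geq1$, let $f_0$ be a polynomial, and let $\alpha_k\searrow0$. There is $f\in H^2(S^1)$ such that $H_{\bar f}$ is compact and
$$\sigma_{H_{\bar f}}(t)^{1/p}=\sigma_{\alpha\otimes H_{\bar f_0}}(t)^{1/p}+O(1).$$
If $p>1$, we can also arrange that $\sigma_{Df}(t)^{1/p}=\sigma_{\alpha\otimes Df_0}(t)^{1/p}+O(1)$.
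\end{lem}

\begin{proof}
For $0<\rho<1$, let $\varphi_\rho(z):=(z-\rho)/(1-\rho z)$ and $h_\rho:=f_0\circ\varphi_\rho-f_0(-\rho)$. The operators
$$U_\rho u:=\frac{\sqrt{1-\rho^2}}{1-\rho z}\,u\circ\varphi_\rho$$
are unitary on $L^2(S^1)$ and commute with $P$. Thus $H_{\bar h_\rho}=U_\rho H_{\bar f_0}U_\rho^*$. The maps $\varphi_\rho\times\varphi_\rho$ preserve $\nu$. As $\rho\to1$, we have $U_\rho\to0$ weakly and $h_\rho\to0$ in $L^2$. Moreover, $\varphi_\rho^{-1}\to1$ locally uniformly on $S^1\setminus\{-1\}$.

If $p>1$, choose compact sets $Z_k\subseteq\{(z,w):z\neq w,\ z\neq-1,\ w\neq-1\}$ outside which $Df_0$ has $L^p(\nu)$-norm at most $2^{-k}$. Write $h_k:=h_{\rho_k}$ and $H_k:=H_{\bar h_k}$. Let $Q_k$ be the finite rank projection onto the span of the ranges of $H_j$ and $H_j^*$ for $j<k$. We choose $\rho_k$ inductively, so close to $1$ that:
\begin{enumerate}
\item[(a)] $\|h_k\|_{L^2}\leq2^{-k}$;
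\item[(b)] $\tilde H_k:=(1-Q_k)H_k(1-Q_k)$ satisfies $\|H_k-\tilde H_k\|_1\leq2^{-k}$;
\item[(c)] if $p>1$, the sets $(\varphi_{\rho_k}\times\varphi_{\rho_k})^{-1}Z_k$ are pairwise disjoint.
\end{enumerate}

Put $f:=\sum_k\alpha_kh_k$. The operators $\tilde H_k$ live on the mutually orthogonal ranges of $Q_{k+1}-Q_k$. By (b), $H_{\bar f}$ is a trace class perturbation of $\bigoplus_k\alpha_k\tilde H_k$. By Mirsky's inequality, the singular values of $\tilde H_k$ are within $2^{-k}$ of those of $H_{\bar f_0}$ in $\ell^1$. By (c), $Df$ is an $L^p$-perturbation of a function equimeasurable with $\bigoplus_k\alpha_k\chi_{Z_k}Df_0$, which in turn is an $L^p$-perturbation of $\alpha\otimes Df_0$. Since $\sigma_T(t)^{1/p}$ is a norm dominated by $\|T\|_p$, the lemma follows.
\end{proof}

The following proposition shows that every ratio realized by a polynomial in \eqref{peller} is also realized by Dixmier traces. By density of the polynomials, it proves the optimality statements in Theorem \ref{main} II) and III).

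\begin{prop}
Let $p>1$, let $\psi$ satisfy \eqref{slow}, and let $f_0$ be a polynomial. There is a holomorphic $f$ with $H_{\bar f}\in\M_\psi^{(p)}$ and
$$\lim_{t\to\infty}\frac{\sigma_{H_{\bar f}}(t)}{\psi(t)}=\Tr|H_{\bar f_0}|^p,\qquad\lim_{t\to\infty}\frac{\sigma_{Df}(t)}{\psi(t)}=\int|Df_0|^p\dd\nu.$$
\end{prop}

\begin{proof}
Apply Lemma \ref{gluing} with $\alpha_k^p:=\psi(k+1)-\psi(k)$. Let $T$ be either $H_{\bar f_0}$ or $Df_0$. For $L>0$ and $N=\lceil t\rceil$ we have
$$\psi(\lfloor t/L\rfloor)\,\sigma_T(L)\leq\sigma_{\alpha\otimes T}(t)\leq\psi(N)\|T\|_p^p+t\alpha_N^p\|T\|_\infty^p.$$
By concavity, $t\alpha_N^p\leq2(\psi(N)-\psi(N/2))=o(\psi(t))$. Divide by $\psi(t)$ and let $t\to\infty$, then $L\to\infty$. This gives $\sigma_{\alpha\otimes T}(t)/\psi(t)\to\|T\|_p^p$.
\end{proof}

We finish with the last assertion of Theorem \ref{main}. In its proof, Lemma \ref{gluing} could be replaced by the much deeper solution of the inverse spectral problem for moduli of Hankel operators \cite{Treil}.

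\begin{thm}
Let $p\geq1$, and let $\psi$ satisfy \eqref{slow}. There are a holomorphic $f$ with $H_{\bar f}\in\M_\psi^{(p)}$ and extended limits $\omega_0$, $\omega_1$, both dilation and exponentiation invariant, such that
$$\Tr_{\omega_0,\psi}(|H_{\bar f}|^p)=0\qquad\text{and}\qquad\Tr_{\omega_1,\psi}(|H_{\bar f}|^p)=1.$$
\end{thm}

\begin{proof}
We choose intervals $I_n=[\exp\exp\tau_n,\exp\exp(\tau_n+n)]$ with $\tau_n\to\infty$, and for even $n$ also points $t_n,t_n'$, arranged in the order $I_{n-1}<t_n<I_n<t_n'<I_{n+1}$. Given $t_n$, we take $I_n$ so far out that $\psi\geq n\psi(t_n)$ on $I_n$. We then take $t_n'$ so large that $(\max I_n)\,\psi(t_n')/t_n'\leq\psi(t_n)$. This is possible because $\psi(t)=o(t)$.

Let $\Sigma\leq\psi$ be the concave function obtained by replacing the graph of $\psi$ over each $[t_n,t_n']$ by its chord. Then $\Sigma=\psi$ on $I_n$ for odd $n$, and $\Sigma\leq2\psi/n$ on $I_n$ for even $n$. Lemma \ref{gluing}, with $f_0(z)=z$ and $\alpha_k^p=\Sigma(k+1)-\Sigma(k)$, yields $f$ with $\sigma_{H_{\bar f}}=\Sigma+o(\psi)$.

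Let $\omega_0$ and $\omega_1$ be weak$^*$ cluster points of the states
$$x\mapsto\frac1n\int_{\tau_n}^{\tau_n+n}x(\exp\exp s)\dd s$$
along even and odd $n$, respectively. In the variable $s$, the map $t\mapsto t^\alpha$ is a translation. The map $t\mapsto\lambda t$ becomes $s\mapsto\log(\mathrm{e}^s+\log\lambda)$, which is asymptotic to the identity in $C^1$. Hence $\omega_0$ and $\omega_1$ have both invariance properties. They take the values $0$ and $1$ on $\Sigma/\psi$.
\end{proof}

\end{document}
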